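\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp asymptotics at every mass\\ for a non local model of cell polarisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional polarisation model of Calvez, Hawkins, Meunier and Voituriez, a drift-diffusion equation on the half-line whose velocity is the boundary value of the density. We determine the asymptotic behaviour of solutions for every mass $M$, without moment, entropy or monotonicity assumptions. For $M=1$, every solution approaches an exponential profile whose scale is explicit in terms of the datum. When the first moment is finite, we obtain matching upper and lower rates in $L^1$ and in relative entropy. For $M<1$, the $L^1$ distance to the self-similar solution is comparable at all times to $\int\min(1,z^2/t)\,n_0({\rm d}z)$, and we find the optimal rate after the best time shift. For $M>1$, every solution concentrates exactly one unit of mass, with an exponential profile and at the rate $n(t,0)^2\sim\log|\log(T^*-t)|/(T^*-t)$.
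\end{abstract}

\section{Introduction}

A cell is polarised when certain molecular markers have gathered in a small region of its membrane. This can happen without any external cue. The mechanism proposed in \cite{HBPV} is a feedback loop. Markers diffuse in the cytoplasm and are carried towards the membrane along the cytoskeleton, and those which reach the membrane reinforce this transport. Calvez, Hawkins, Meunier and Voituriez \cite{CHMV} analysed its simplest form, the boundary Keller-Segel (BKS) equation
\begin{equation}\label{bks}
\partial_tn=\partial_{zz}n+n(t,0)\,\partial_zn\quad(z>0)\,,\qquad \partial_zn(t,0)+n(t,0)^2=0\,.
\end{equation}
The mass $M>0$ is conserved. For $M=1$ the stationary states are $h_\lambda(z)=\lambda e^{-\lambda z}$, $\lambda>0$. For $M<1$ there is a self-similar solution starting from $M\delta_0$,
\[
\cG(t,z)=\frac1{\sqrt{2t}}\,G_\gamma\Big(\frac z{\sqrt{2t}}\Big)\,,\qquad G_\gamma(y)=\gamma e^{-\gamma y-y^2/2}\,,
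\]
where $\gamma>0$ is fixed by $\int_0^\infty G_\gamma=M$.

The main theorem of \cite{CHMV} concerns data with finite entropy and finite first moment. It gives global existence for $M\le1$ and convergence in $L^1$. The limit is $\cG(t+\frac12)$ if $M<1$, and a stationary state if $M=1$ and the second moment is finite. Rates were left open there. Lepoutre, Meunier and Muller \cite{LMM} obtained upper bounds by entropy methods, under moment assumptions. They also proved blow-up for $M>1$ without monotonicity, and asked for the blow-up profile. Baker, Hambly and Jettkant \cite{BHJ} proved well-posedness of a probabilistic formulation for measure data. They showed convergence in Wasserstein distance, under the moment assumptions of \cite{CHMV}.

In this article we remove the assumptions on the datum, find the optimal rates, and determine the blow-up rate and profile. For $M\le1$ the datum $n_0$ is any non-negative measure on $[0,\infty)$ other than $\delta_0$. The solution is then unique, global, and smooth for $t>0$ (Proposition \ref{wp}). We set
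\begin{equation}\label{prim}
F_0(z)=n_0([0,z])\,,\quad N_0=M-F_0\,,\quad U_0(z)=\int_0^z(1-F_0)\,,\quad Q_0(z)=\int_0^zU_0\,,
\end{equation}
and define $F,N,U,Q$ from $n(t)$ in the same way. We write $m_k(t)=\int z^kn(t,z)\D z$. The symbol $\|\cdot\|$ denotes the norm of $L^1(\R_+)$, or the total variation of a measure.

\subsection{The critical case}

Define $R(t)$ by $Q_0(R(t))=t$, so that $R'=1/U_0(R)$. For $M=1$ we have $Q_0(z)=o(z^2)$ at infinity, hence $R^2/t\to\infty$. Let $I(x)=\int(z-x)_+\,n_0({\rm d}z)$.

\begin{theorem}[Asymptotic behaviour and optimal rates: $M=1$]\label{th:crit}
Let $n_0\ne\delta_0$ be a probability measure, and let $\delta\in(0,1)$.
\begin{itemize}
\item[(i)] We have $\|n(t)-h_{R'(t)}\|\to0$ as $t\to\infty$. Moreover there are an absolute constant $C$ and a constant $c>0$ such that, for large $t$,
\[
N_0((1+\delta)R)-e^{-cR^2/t}\le\inf_{\lambda>0}\|n(t)-h_\lambda\|\le C\,N_0((1-\delta)R)+e^{-cR^2/t}\,.
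\]
\item[(ii)] Assume that $m_1(0)=1/\alpha<\infty$. Let $\mathcal E(t)$ be either $\frac e2\|n(t)-h_\alpha\|$ or the relative entropy $\bH(t)=\int n\log(n/h_\alpha)\D z$. There is $c>0$ such that, for large $t$,
\[
(1-\delta)\,\alpha\, I((1+\delta)\alpha t)-e^{-ct}\le\mathcal E(t)\le(1+\delta)\,\alpha\, I((1-\delta)\alpha t)+e^{-ct}\,.
\]
\item[(iii)] With the same $\alpha$, we have for $t\ge1$
\[
\|n(t)-h_\alpha\|\le\begin{cases}Ce^{-\beta(\alpha-\beta)t}&\text{if }\int e^{\beta z}n_0({\rm d}z)<\infty\,,\ 0<\beta\le\alpha/2\,,\\
Ct^{-3/2}e^{-\alpha^2t/4}&\text{if }\int ze^{\alpha z/2}n_0({\rm d}z)<\infty\,.\end{cases}
\]
The exponent $\beta(\alpha-\beta)$ cannot be increased, and the second rate is attained by $n_0=\delta_{1/\alpha}$.
\end{itemize}
\end{theorem}

In particular, the solution converges to a stationary state if and only if the first moment is finite. Suppose for instance that $N_0(z)\sim Az^{-p}$. If $p>1$, then
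\[
\frac e2\,\|n(t)-h_\alpha\|\sim\bH(t)\sim\frac{A\alpha^{2-p}}{p-1}\,t^{1-p}\,.
\]
If $p<1$, the solution spreads along the family $(h_\lambda)$ with $\lambda\asymp t^{-(1-p)/(2-p)}$, at distance $\asymp t^{-p/(2-p)}$ from it. The exponentially small terms in the lower bounds cannot be dropped, since $h_\alpha$ is stationary.

\begin{remark}
For such tails the entropy has the order of the $L^1$ distance, not of its square. The Csisz\'ar-Kullback inequality, used in \cite{CHMV,LMM}, therefore cannot give the optimal $L^1$ rate.
\end{remark}

\begin{remark}
As noted in \cite{CHMV}, the primitive $F$ solves a supercooled Stefan problem, with front $s(t)=\int_0^tn(r,0)\D r$. The leading order of this front is known when $U_0$ is asymptotic to a power, by the work of Ricci and Xie \cite{RX} and of Blore and Hambly \cite{BH}. Theorem \ref{th:crit} describes the density itself and allows arbitrary tails.
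\end{remark}

\subsection{The sub-critical case}

Let $\mu=\mu(M)$ be the principal Dirichlet eigenvalue of $-\partial_{yy}+y\partial_y$ in $L^2((\gamma,\infty),e^{-y^2/2}{\rm d}y)$. On $(0,\infty)$ this eigenvalue equals $1$, so $\mu>1$.

\begin{theorem}[Optimal rates of self-similar decay: $M<1$]\label{th:sub}
Let $n_0$ have mass $M<1$.
\begin{itemize}
\item[(i)] There are $c,C>0$, depending only on $M$, such that for all $t>0$
\[
c\,\omega(t)\le\|n(t)-\cG(t)\|\le C\,\omega(t)\,,\qquad\omega(t)=\int\min\Big(1,\frac{z^2}t\Big)\,n_0({\rm d}z)\,.
\]
\item[(ii)] Assume that $m_2(0)<\infty$, and set
$t_0=\frac1{2M}\big(m_2(0)+\frac{m_1(0)^2}{1-M}\big)$.
Then $\|n(t)-\cG(t+t_0)\|=o(1/t)$. If $m_p(0)<\infty$ with $2\le p\le3+\mu$, then
\[
\|n(t)-\cG(t+t_0)\|=O(t^{-p/2})\,.
\]
The exponent $p/2$ cannot be increased. For $n_0=M\delta_1$ this distance is $\asymp t^{-(3+\mu)/2}$.
\end{itemize}
\end{theorem}

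\begin{remark}
When $m_2(0)<\infty$, the distance to the profile $\cG(t+\frac12)$ of \cite{CHMV} is thus $O(1/t)$, and it has exactly this order unless $t_0=\frac12$. The entropy estimate of \cite{LMM} yields $O(t^{-1/2})$. (The arXiv version of \cite{LMM} states the exponent $3/2$. No exponent above $1$ can hold, as the solution $\cG(t+1)$ shows.) Optimising a time shift is a classical device for diffusion equations, see \cite{WB}.
\end{remark}

\subsection{The super-critical case}

For $M>1$ we take $0\le n_0\in W^{1,1}(\R_+)$. Any weak solution belongs to this space at almost every time, so this only amounts to a choice of the initial time.

\begin{theorem}[Universal blow-up: $M>1$]\label{th:sup}
The maximal time $T^*$ is finite. With $\Lambda(t)=\log|\log(T^*-t)|$, we have
\[
(T^*-t)\,n(t,0)^2=\Lambda(t)+\tfrac52\log\Lambda(t)+O(1)\qquad\text{as }t\to T^*\,.
\]
There is a function $n^*\ge0$ of mass $M-1$ such that
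\[
\lim_{t\to T^*}\|n(t)-h_{n(t,0)}-n^*\|=0\,,\qquad\int_0^zn^*\sim\frac1{2\log|\log z|}\quad\text{as }z\to0\,.
\]
\end{theorem}

\begin{remark}
The iterated logarithm and the corresponding final profile are due to Herrero and Vel\'azquez \cite{HV}, who found them as one of several blow-up patterns of the supercooled Stefan problem. Theorem \ref{th:sup} shows that no other pattern occurs for \eqref{bks}, and it answers the question of \cite{LMM}. It was known that an atom of mass at least one forms \cite{BHJ}. For a related model on bounded domains, Meunier and Souplet \cite{MS} prove a lower bound of order $(T^*-t)^{-1/2}$ and leave the upper bound open. Rigidity results of the same kind hold for the radial classical Stefan problem \cite{KW} and for the two-dimensional Keller-Segel system, see \cite{BC} and its references.
\end{remark}

\paragraph{Open questions} (i) The constants in Theorem \ref{th:sub} depend on $M$, and we do not describe the crossover as $M\to1$. (ii) We do not treat the higher-dimensional models of \cite{CHMV}, nor the blow-up question raised there about them.

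\medskip
Section \ref{sec:lin} sets up the linear structure on which all proofs rest, and deals with well-posedness. Sections \ref{sec:crit}, \ref{sec:sub} and \ref{sec:sup} prove the three theorems. They are independent of each other, and auxiliary notation is local to each. We use without further comment the maximum principle for functions of polynomial growth, and the local $W^{2,1}_p$ and Schauder estimates \cite{Lie}.

\section{The BKS equation: linear structure and existence}\label{sec:lin}

Throughout, we write
\[
a(t)=n(t,0)\,,\qquad s(t)=\int_0^ta\,,\qquad x=z+s(t)\,,\qquad\cL=\partial_t-\partial_{zz}-a\partial_z\,.
\]
In the variables $(t,x)$, $\cL$ is the heat operator. We use the notion of solution of \cite{CHMV}, in integrated form.

\begin{definition}
A weak solution on $(0,T)$ is a function $0\le n\in L^\infty(0,T;L^1(\R_+))$ such that $\partial_zn\in L^1((0,T)\times\R_+)$ and, almost everywhere,
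\begin{equation}\label{weak}
F(t,z)=F_0(z)+\int_0^t(\partial_zn+an)(r,z)\D r\,.
\end{equation}
\end{definition}

\subsection{The linear problem}

Here $a\ge0$ is a given function. Let $B$ be a Brownian motion with $\E B_t^2=2t$, and let $Y=B-s$. The process with drift $-a$, reflected at $0$ and started from $y$ at time $r$, is
\begin{equation}\label{X}
X^{r,y}_t=\max\Big\{y+Y_t-Y_r\,,\ \max_{r\le u\le t}(Y_t-Y_u)\Big\}\,.
\end{equation}
Set $S_{r,t}v_0=\int{\rm Law}(X_t^{r,y})\,v_0({\rm d}y)$. For regular $a$, the function $v(t)=S_{r,t}v_0$ solves $\cL v=0$ with zero flux, $\partial_zv+av=0$ at $z=0$. Its primitive $w=\int_0^zv$ is the solution of
\[
\cL w=0\,,\qquad w(t,0)=0\,,
\]
with datum $v_0([0,z])$. We call such a function $w$ a \emph{Dirichlet solution}. Finally let
\[
\pi_t(y)=\Pp\big(y+B_r>s(r)\text{ for all }r\le t\big)\,.
\]

\begin{lemma}\label{lin}
\begin{itemize}
\item[(a)] If $v_0$ is a finite signed measure of total mass $k$, then $\|S_{0,t}v_0-kS_{0,t}\delta_0\|\le2\int\pi_t\D|v_0|$. Dirichlet solutions satisfy $\|w(t)\|\le\int\pi_t|w(0)|\D y$.
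\item[(b)] We have $\|S_{r,t}(\delta_y-\delta_{y'})\|\le|y-y'|/\sqrt{t-r}$. Dirichlet solutions with $w(r)\in W^{1,1}$ satisfy $\|\partial_zw(t)\|\le\|w(r)\|/\sqrt{t-r}$.
\item[(c)] If $a\le A/\sqrt{t-r}$ on $[r,t]$, then $\|\partial_zS_{r,t}v_0\|\le C_A\|v_0\|/\sqrt{t-r}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $y+Y_u\le0$ for some $u\le t$, then $X_t^{0,y}=X_t^{0,0}$. This gives the first bound. The second holds because Dirichlet solutions evolve like the density of $y+Y_t$ killed at $0$.

(b) Drive the upper process by $B$ and the lower one by $-B$ until they meet. Before that time their distance is at most $|y-y'|+2(B_u-B_r)$. So they fail to meet by time $t$ with probability at most $|y-y'|/(2\sqrt{\pi(t-r)})$. For the second bound, note that the positive and negative parts of $\partial_zw(r)$ have equal mass and lie at Wasserstein distance $\|w(r)\|$.

(c) The Neumann heat semigroup $P_t$ satisfies $\|\partial_zP_tv_0\|\le\|v_0\|/\sqrt t$, and
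\begin{equation}\label{duh}
v(t)=P_{t-r}v_0+\int_r^ta(u)P_{t-u}\big(\partial_zv(u)+v(u,0)\delta_0\big)\D u\,.
\end{equation}
Since $|v(u,0)|\le\|\partial_zv(u)\|$, the singular Gronwall lemma gives the result.
\end{proof}

\subsection{A priori estimates}

Let $n$ be a smooth solution. Integrating \eqref{bks} in $z$ three times gives
\[
\cL F=0\,,\qquad\cL U=0\,,\qquad\cL Q=-1\,.
\]
So $F$ and $U$ are Dirichlet solutions of the \emph{same} linear equation. Since $\cL(xU)=-2(1-F)$, a third Dirichlet solution is given, for any constants $x_0,t_0$, by
\begin{equation}\label{Z}
Z=2Q-(x+x_0)U+2(t+t_0)F\,.
\end{equation}
It satisfies
\begin{equation}\label{Zz}
\partial_zZ(t,0)=2(t+t_0)a-s-x_0\,,\qquad\partial_{zz}Z=2(t+t_0)\partial_zn+(x+x_0)n\,.
\end{equation}
We also use the classical Baiocchi transform $q(t,x)=Q(t,(x-s(t))_+)$, $x\in\R$, for which
\begin{equation}\label{q}
\partial_tq=-F\,\one_{x>s}\,,\qquad\partial_tq-\partial_{xx}q=-\one_{x>s}\,.
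\end{equation}
The functions $F$, $U$, $Z$ come from the invariance of \eqref{q} under translations and scaling.

\begin{proposition}[Bounds on the velocity]\label{apriori}
Let $M\le1$ and let $n$ be smooth for $t>0$. Then
\begin{equation}\label{ab}
Q_0(s(t))\le t\,,\qquad\frac{s(t)}{2t}\le a(t)\le\frac{s(t)}t+\sqrt{\frac3{2t}}\,.
\end{equation}
\end{proposition}

\begin{proof}
The first bound follows from $\partial_tq\ge-1$ and $q(t,s(t))=0$. Next take $x_0=t_0=0$ in \eqref{Z}. As $U_0$ is concave and non-decreasing, $0\le Z(0,z)\le zU_0(z)$. Hence $Z\ge0$, and \eqref{Zz} gives $2ta\ge s$.

Now fix $t_1$, put $s_1=s(t_1)$ and $\theta=\sqrt{6t_1}$, and let
\[
\varphi=s_1+\frac\theta2+\frac{(x-s_1)_+^2+6t}{2\theta}\ \ge\ x\,.
\]
For $t\le t_1$ we have $(x-s_1)_+\le z$ and $0\le z\partial_zU\le U$. Therefore
\[
\cL(\varphi U)\ge\frac2\theta\big(U-(x-s_1)_+\partial_zU\big)\ge0\,.
\]
It follows that $Z\le\varphi U$. Comparing slopes at $(t,z)=(t_1,0)$ gives $2t_1a(t_1)-s_1\le s_1+\theta$.
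\end{proof}

\subsection{Regularization and uniqueness}

By \eqref{X}, $X_t^{0,y}=y+Y_t+L_t^y$ with $L^y_t=\max_{u\le t}(s(u)-y-B_u)_+$. Set
\[
(\cT s)(t)=\int\E L^y_t\ n_0({\rm d}y)\,.
\]
The fixed point problem $s=\cT s$ is the formulation solved in \cite{BHJ}. We include a proof of well-posedness because we need smoothness.

\begin{proposition}\label{wp}
Let $n_0\neq\delta_0$ be a non-negative measure with $M\le1$, or a non-negative function in $W^{1,1}$. There is a maximal solution which is smooth on $(0,T^*)\times[0,\infty)$ and is a weak solution on $(0,T)$ for all $T<T^*$. Any weak solution with the same datum coincides with it before $T^*$. It satisfies $n(t)=S_{0,t}n_0$ and $s=\cT s$. If $T^*<\infty$, then $a$ is unbounded near $T^*$. If $M\le1$, then $T^*=\infty$.
\end{proposition}

\begin{proof}
For $n_0\in W^{1,1}$, equation \eqref{duh} with $a=v(\cdot,0)$ is solved by contraction in $C([0,T];W^{1,1})$. The solution is non-negative because it solves a linear problem. By Lemma \ref{lin}(c), it continues as long as $a$ is bounded. When $a$ is bounded, the $W^{2,1}_p$ estimate for $F$ shows that $a=\partial_zF(\cdot,0)$ is H\"older continuous. Repeated Schauder estimates then bound all derivatives locally. For $M\le1$, \eqref{ab} gives $T^*=\infty$.

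Let now $n_0$ be a measure with $M\le1$, and let $n^k$ be the solution with datum $P_{1/k}n_0$. Since $F_0(z_1)<1$ for some $z_1>0$, we have $Q^k_0(z)\ge c\min(z,z^2)$ for large $k$. By \eqref{ab}, $a^k(t)\le C_T/\sqrt t$ on $(0,T)$. Lemma \ref{lin}(c) on $[t/2,t]$ then gives $\|\partial_zn^k(t)\|\le C_T/\sqrt t$. A subsequence converges locally smoothly for $t>0$, and these integrable bounds allow us to pass to the limit in \eqref{weak}.

Finally let $n$ be any weak solution. Take smooth $a^k\to a$ in $L^1$, and let $F^k$ be the Dirichlet solution with drift $a^k$ and datum $F_0$. The difference $F-F^k$ solves the same problem with source $(a-a^k)n$ and zero datum. So $\|F(t)-F^k(t)\|\le M\int_0^t|a-a^k|$. As \eqref{X} is continuous in $s$, we get $n(t)=S_{0,t}n_0$. Integrating \eqref{weak} in $z$ gives
\[
(1-M)s=\int_0^\infty(F_0-F)\D z=\int\E(X_t^{0,y}-y)\,n_0({\rm d}y)=-Ms+\cT s\,,
\]
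that is $s=\cT s$. Two fixed points $s,\tilde s$ satisfy
\[
\max_{[0,t]}|s-\tilde s|\le\max_{[0,t]}|s-\tilde s|\int\Pp\Big(\max_{u\le t}(-B_u)\ge y-s(t)-\tilde s(t)\Big)n_0({\rm d}y)\,.
\]
The integral tends to $n_0(\{0\})<1$ as $t\to0$, so $s=\tilde s$ for small times. The argument can be restarted at any time before $T^*$.
\end{proof}

\section{Long-time behaviour in the critical case}\label{sec:crit}

Let $M=1$. Then $N=\partial_zU$, so $N(t)=S_{0,t}N_0$. Thus $n$ and $N$ solve the same linear problem, and we show that they become proportional near the boundary. This forces an exponential profile. Indeed, if $-D'-\lambda D=f$ on $\R_+$, then $-D'=D(0)h_\lambda+f-h_\lambda*f$, so that
\begin{equation}\label{ode}
\|D'+D(0)h_\lambda\|\le2\|D'+\lambda D\|\,.
\end{equation}
For $x<0$ set $N_0(x)=1$ and $U_0(x)=x$. Define
\[
\tilde N(t,x)=\E N_0(x+B_t)\,,\quad\nu(t)=\tilde N(t,s(t))\,,\quad\ell(t)=\E U_0(s(t)+B_t)\,,\quad\kappa=\frac{s(t)}{2t}\,.
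\]
Since $X_t^{0,y}\ge y+Y_t$, we have $N(t,z)\ge\tilde N(t,z+s(t))$. By \eqref{ab}, $s(t)/\sqrt t$ is non-decreasing. Hence
\begin{equation}\label{slope}
s(t)-s(r)\ge s(t)\big(1-\sqrt{r/t}\big)\ge\kappa\,(t-r)\,,\qquad0\le r\le t\,.
\end{equation}

\subsection{Position of the front}

\begin{lemma}\label{front}
As $t\to\infty$, we have $\kappa^2t\to\infty$, $s\sim R$ and $\ell\sim U_0(R)$. Moreover $s\le R$, and $\kappa\ell\ge1/3$ for large $t$. If $m_2(0)<\infty$, then $s(t)-\alpha t$ is bounded.
\end{lemma}

\begin{proof}
Apply Duhamel's formula to \eqref{q} at the point $(t,s(t))$, where $q=0$. With \eqref{slope}, this gives
\begin{equation}\label{frontid}
0\le t-\E Q_0\big((s+B_t)_+\big)=\int_0^t\Pp\big(B_{t-r}\ge s(t)-s(r)\big)\D r\le\min\Big(\frac t2,\frac1{\kappa^2}\Big)\,.
\end{equation}
Since $Q_0(z)=o(z^2)$, the bound $t/2$ forces $s^2/t\to\infty$, that is $\kappa^2t\to\infty$. The expectation in \eqref{frontid} is therefore equivalent to $t$.

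By concavity of $U_0$, $Q_0(\theta z)\le\theta^2Q_0(z)$ for $\theta\ge1$. So the same expectation is at most $Q_0(s)\E(1+|B_t|/s)^2\sim Q_0(s)$. Together with $Q_0(s)\le t$, this gives $s\le R$ and $Q_0(s)\sim t$. Convexity gives $Q_0(s)\le ts/R$, hence $s\sim R$ and $U_0(s)\sim U_0(R)$.

Next, $\kappa U_0(s)\ge Q_0(s)/2t\to1/2$. Jensen's inequality gives $\ell\le U_0(s)$. In the other direction, $U_0(x)\ge U_0(s)(1-|x-s|/s)-x_-$ for all real $x$, and $\E(s+B_t)_-\le\sqrt t\,e^{-\kappa^2t}=o(1/\kappa)$. Hence $\ell\sim U_0(s)$.

The last claim follows from \eqref{frontid} and $0\le z/\alpha-Q_0(z)\le m_2(0)/2$.
\end{proof}

\subsection{Attraction by the stationary states}

\begin{proposition}\label{key}
Let $D(t,z)=N(t,z)-\tilde N(t,z+s(t))$ and $\lambda=1/\ell(t)$. There are absolute constants $C,c_1>0$ such that, for large $t$,
\[
\|n-\lambda D\|+\|n-h_\lambda\|\le C\eta\,,\qquad\eta=\nu(t)+e^{-c_1\kappa^2t}\,.
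\]
\end{proposition}

\begin{proof}
We have $\cL D=0$ and $D(0,\cdot)=0$. The incoming flux at time $r$ is
\[
-(\partial_zD+aD)(r,0)=(\partial_x\tilde N+a\tilde N)(r,s(r))=\ell'(r)\,.
\]
Here $|\ell'(r)|\le a(r)+(4\pi r)^{-1/2}$ and $\ell(0)=0$. So $D(t)=\int_0^t\ell'(r)S_{r,t}\delta_0\D r$.

By \eqref{X} and \eqref{slope}, $X_t^{r,0}\ne X_t^{0,0}$ requires $B_t-B_{t-\theta}\ge\kappa\theta$ for some $\theta\ge t-r$. Doob's inequality for the martingale $\exp(\frac\kappa2(B_t-B_{t-\theta})-\frac{\kappa^2}4\theta)$ bounds the probability of this event by $e^{-\kappa^2(t-r)/4}$. Therefore
\begin{equation}\label{memory}
\|D(t)-\ell(t)S_{0,t}\delta_0\|\le2\int_0^t|\ell'(r)|\,e^{-\kappa^2(t-r)/4}\D r\,.
\end{equation}
The part $r\le t/2$ of the integral is at most $(s(t)+\sqrt t)e^{-\kappa^2t/8}\le C\kappa^{-1}e^{-\kappa^2t/16}$.

Let $r\in[t/2,t]$. By \eqref{ab}, $a(r)\le6\kappa$ as soon as $\kappa^2t\ge1$. Differentiating the heat kernel gives
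\[
\partial_x\tilde N=\E\Big[N_0(x+B_r)\frac{B_r}{2r}\Big]\,,\qquad\partial_{xx}\tilde N=\E\Big[N_0(x+B_r)\frac{B_r^2-2r}{4r^2}\Big]\,.
\]
For $K\ge1$, split these expectations at $|B_r|=K\sqrt t$. On the outer part use $N_0\le1$ and the Cauchy-Schwarz inequality. The solution $\Phi=\tilde N+e^{-K^2/8}$ of the heat equation is then seen to satisfy
\[
|\partial_x^j\Phi|\le C_1(K/\sqrt t)^j\,\Phi\,,\qquad j=1,2\,,
\]
with $C_1$ absolute. Choose $K=c_2\kappa\sqrt t$, where $C_1(c_2^2+6c_2)\le1/8$. Then $|\frac{\rm d}{{\rm d}r}\log\Phi(r,s(r))|\le\kappa^2/8$. With $c_1=\min(1/16,c_2^2/8)$ we deduce
\[
|\ell'(r)|\le C\kappa\,\Phi(r,s(r))\le C\kappa\,\eta\, e^{\kappa^2(t-r)/8}\,.
\]
So the right-hand side of \eqref{memory} is at most $C\eta/\kappa\le3C\ell\eta$.

Lemma \ref{lin}(a) gives $\|n-S_{0,t}\delta_0\|\le2\nu$. Hence $\|n-\lambda D\|\le C\eta$. Finally $\|\partial_zD+n\|=\nu$ and $D(t,0)=1-\nu$, so \eqref{ode} gives $\|n-h_\lambda\|\le C\eta$.
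\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}(i)]
By Lemma \ref{front}, $\lambda\sim R'$ and $\kappa^2t\sim R^2/4t$. Also $\nu\le N_0((1-\delta)R)+e^{-cR^2/t}$. Proposition \ref{key} now gives the convergence and the upper bound.

For the lower bound, let $\lambda'>0$. If $\lambda'<R'/2$, then $\|n-h_{\lambda'}\|\ge\frac12-o(1)$. Otherwise $\lambda'\ge R/4t$, because $t=Q_0(R)\ge RU_0(R)/2$. Using $N\ge\tilde N$ and $s\le R$, we then get
\[
\|n-h_{\lambda'}\|\ge N(t,\delta R/2)-e^{-\lambda'\delta R/2}\ge N_0((1+\delta)R)-e^{-cR^2/t}\,.\qedhere
\]
\end{proof}

\subsection{Rates for a finite first moment}

We prove Theorem \ref{th:crit}(ii). Now $s\sim R\sim\alpha t$, $\int N(t)\D z=1/\alpha$, and $U_0=1/\alpha-I$ on $\R$. Set $\Theta=\E I(s+B_t)$, which tends to $0$. Then $\lambda=\alpha/(1-\alpha\Theta)$. Jensen's inequality and the bound $I(s+B_t)\le1/\alpha+|B_t|$ give
\begin{equation}\label{Theta}
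I((1+\delta)\alpha t)\le\Theta\le I((1-\delta)\alpha t)+e^{-ct}\,.
\end{equation}
Gaussian integration by parts gives $\nu=-\E[I(s+B_t)B_t/2t]$. Split this expectation at $|B_t|=2\delta't$. For every $\delta'>0$ we find $c>0$ such that, for large $t$,
\begin{equation}\label{eta}
\eta\le\delta'\Theta+e^{-ct}\,.
\end{equation}

\paragraph{The $L^1$ distance} Since $\int_0^\infty|1-u|e^{-u}\D u=2/e$, we have $\|h_\lambda-h_\alpha\|\sim\frac2e\alpha\Theta$. Both bounds follow from Proposition \ref{key}, \eqref{Theta} and \eqref{eta}.

\paragraph{The entropy from above} Since $\int n\log N=-1$ and $m_1(t)=1/\alpha$,
\begin{equation}\label{H}
\bH=\int n\log\frac n{\alpha N}=\log\frac\lambda\alpha+\int n\log\varrho\,,\qquad\varrho=\frac n{\lambda N}\,.
\end{equation}
We first bound $\varrho$. The function $2(r-1)n-xN$, where $r$ denotes time, is annihilated by $\cL$ and is non-positive at $r=1$. By \eqref{ab}, it is at most $Ct$ at $z=0$ for $1\le r\le t$. It is therefore at most $CtN$, and so $\varrho\le C(1+z/t)$.

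On $\{z\le t\}$ we use $n\log\varrho\le\varrho\,(n-\lambda N)_+\le C|n-\lambda D|$. This region contributes at most $C\eta$. The region $\{z>t\}$ contributes at most
\[
\frac Ct\int_t^\infty zn\le\frac{2C}t\int_{t/2}^\infty N\le\frac{2C}t\Big(\Theta+\int_{t/2}^\infty D\Big)\le\frac{C'}t\big(\Theta+\eta+e^{-\lambda t/2}\big)\,.
\]
As $\log(\lambda/\alpha)\sim\alpha\Theta$, the upper bound follows from \eqref{Theta} and \eqref{eta}.

\paragraph{The entropy from below} For $0\le z\le\delta\alpha t/2$ let $p_1(z)=N(t,z)$ and $p_2(z)=\alpha\int_z^\infty N$. By $N\ge\tilde N$ and Jensen's inequality, $p_2(z)\ge\alpha I(s+z)\ge\alpha I((1+\delta)\alpha t)$. Apply Jensen's inequality to the first integral in \eqref{H}, separately on $(0,z)$ and on $(z,\infty)$. With $u=p_1/p_2$, we get
\[
\bH\ge(1-p_1)\log\frac{1-p_1}{1-p_2}+p_1\log\frac{p_1}{p_2}\ge p_2\,(1-u+u\log u)\,.
\]
Choose $u_0>0$ such that $1-u+u\log u\ge1-\delta$ on $[0,u_0]$. If $u(z)\le u_0$ for some $z$ in our range, the lower bound follows. Otherwise $p_2'\le-\alpha u_0p_2$ on the whole range. Then $\alpha I((1+\delta)\alpha t)\le e^{-ct}$, and the lower bound follows from $\bH\ge0$.\qed

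\subsection{Exponential rates}

We prove Theorem \ref{th:crit}(iii). By Lemma \ref{front}, $|s(t)-\alpha t|\le x_1$ for some $x_1>0$. The measure $n_0-\alpha N_0\D y$ has zero mass. So \eqref{ode} and Lemma \ref{lin}(a) give
\[
\|n-h_\alpha\|\le2\|n-\alpha N\|\le4\int\pi_t(y)\,\big(n_0({\rm d}y)+\alpha N_0(y)\D y\big)\,.
\]
Put $y_1=y+x_1$. Chebyshev's inequality gives $\pi_t(y)\le\Pp(y_1+B_t>\alpha t)\le e^{\beta y_1-\beta(\alpha-\beta)t}$. The first passage law of Brownian motion with constant drift gives
\[
\pi_t(y)\le\int_t^\infty\frac{y_1}{\sqrt{4\pi r^3}}\,e^{-(y_1-\alpha r)^2/4r}\D r\le Cy_1e^{\alpha y_1/2}\,t^{-3/2}e^{-\alpha^2t/4}\,.
\]
This proves the two upper bounds.

For optimality, consider the Dirichlet solution $w=F-\alpha U$. This expression vanishes for $h_\alpha$, so $|w(t,z)|\le(1+\alpha z)\|n(t)-h_\alpha\|$. Let $\xi=x-\alpha t-x_1$. The region $\{\xi>0\}$ is contained in $\{z>0\}$, and $\xi=1$ corresponds to $z\le1+2x_1$. It is thus enough to bound $|w|$ from below at $\xi=1$.

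If $n_0=\delta_{1/\alpha}$, then $-w(0,z)=\alpha z\one_{z<1/\alpha}$, so $-w>0$ for $t,z>0$. We compare with the solution of the heat equation in $\{\xi>0,\ t>1\}$ which vanishes at $\xi=0$ and equals $c\one_{1\le\xi\le2}$ at $t=1$. At $\xi=1$ and time $1+\theta$, $\theta\ge1$, this gives
\[
-w\ge c\int_1^2e^{\alpha(y-1)/2-\alpha^2\theta/4}\,\frac{e^{-(y-1)^2/4\theta}-e^{-(y+1)^2/4\theta}}{\sqrt{4\pi\theta}}\D y\ge c'\theta^{-3/2}e^{-\alpha^2\theta/4}\,.
\]

If $\beta<\beta'<\alpha/2$, let $n_0$ be the convex combination of $h_{\beta'}$ and $h_{2\alpha}$ with mean $1/\alpha$. Then $w(0,z)=c(e^{-\beta'z}-e^{-2\alpha z})$ with $c>0$. By the maximum principle,
\[
w\ge c'\big(e^{-\beta'\xi}-e^{-(\alpha-\beta')\xi}\big)e^{-\beta'(\alpha-\beta')t}\qquad\text{for }\xi>0\,.
\]
Since $\beta'$ can be arbitrarily close to $\beta$, the exponent is optimal.\qed

\section{Self-similar decay for sub-critical mass}\label{sec:sub}

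Let $M<1$. Bars denote quantities attached to $\cG$. Thus $\bar s=\gamma\sqrt{2t}$ and $\bar m_1=(1-M)\bar s$. When they are finite, the moments of a solution satisfy
\begin{equation}\label{mom}
m_1'=(1-M)a\,,\qquad m_2'=2M-2am_1\,,\qquad m_3'=6m_1-3am_2\,.
\end{equation}
So $E=m_2+m_1^2/(1-M)$ satisfies $E'=2M$. In particular
\begin{equation}\label{cons}
(m_2-\bar m_2)+\frac{m_1^2-\bar m_1^2}{1-M}=E(0)\,.
\end{equation}
We need the following form of the comparison principles of \cite{LMM,BHJ}.

\begin{lemma}\label{comp}
Let $\tilde n_0$ be the image of $n_0$ under a map $y\mapsto\tilde y\in[0,y]$. Then $\tilde a\ge a$. The corresponding processes, started from $y$ and $\tilde y$ with the same $B$, satisfy
\[
0\le X_t-\tilde X_t\le y-\tilde y+\tilde s(t)-s(t)\,.
\]
\end{lemma}

\begin{proof}
Let first $s,\tilde s$ be any continuous functions vanishing at $0$, with $\tilde s-s$ non-decreasing. The displayed inequalities follow from \eqref{X}. For $r\le t$ we have $L_t-L_r=\max_{r\le u\le t}(Y_r-Y_u-X_r)_+$, so $\tilde L-L$ is non-decreasing. Hence so is $\tilde\cT\tilde s-\cT s$. Both $\cT$ and $\tilde\cT$ are contractions of ratio $M$ for the uniform norm. Iterating them from $0$ proves the lemma.
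\end{proof}

\subsection{The two-sided estimate}

We prove Theorem \ref{th:sub}(i). The scaling $n\mapsto\theta n(\theta^2t,\theta z)$ reduces it to $t=1$. Write $\omega=\omega(1)$. Constants depend only on $M$.

Let $\tilde n_0$ be the image of $n_0$ under $y\mapsto\min(y,1)$. Lemma \ref{comp} gives $a\le\tilde a\le\bar a$, $X\ge\tilde X\ge\bar X$ and $F\le\tilde F\le\bar F$. We have $\tilde m_2(0)=\omega$, so $\omega\le\tilde E(0)\le\omega/(1-M)$. Let $d=\tilde m_1-\bar m_1$. By \eqref{mom} and \eqref{cons},
\begin{equation}\label{d}
0\le d(t)\le C\omega/\sqrt t\,,\qquad d'=-(1-M)(\bar a-\tilde a)\,.
\end{equation}

\paragraph{Upper bound} In $\tilde s-s=\tilde\cT\tilde s-\cT s$, separate $y\le1$ from $y>1$:
\[
\tilde s(1)-s(1)\le M\big(\tilde s(1)-s(1)\big)+N_0(1)\,\E\max_{u\le1}(\bar s(u)-B_u)\,.
\]
As $N_0(1)\le\omega$, we get $\tilde s(1)-s(1)\le C\omega$. Together with \eqref{d} and Lemma \ref{comp}, this gives
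\[
\int_{1/2}^1(\bar a-a)\D t\le C\omega\,,\qquad\int\E\min\big(1,X_{1/2}-\bar X_{1/2}\big)\,n_0({\rm d}y)\le C\omega\,.
\]
The second bound and Lemma \ref{lin}(b) yield $\|n(1)-S_{1/2,1}\cG(\frac12)\|\le C\omega$, where $S$ has drift $a$. Moreover $\cG$ solves the zero-flux problem with drift $a$ and source $(\bar a-a)(\partial_z\cG+\bar a\delta_0)$. This source has norm $2\bar a(\bar a-a)$. The first bound then gives $\|S_{1/2,1}\cG(\frac12)-\cG(1)\|\le C\omega$.

\paragraph{Lower bound} Let $f=\bar F(1,\cdot)-\tilde F(1,\cdot)\ge0$. Then $\int kz^{k-1}f=\tilde m_k(1)-\bar m_k(1)$. Since $\tilde m_1(1)\le C$, identity \eqref{cons} gives $\omega\le C\int(1+z)f$. By \eqref{mom},
\[
(\tilde m_3-\bar m_3)'\le6d+3(\bar a-\tilde a)\bar m_2\le6d-Ctd'\,.
\]
Integrate over $(0,1)$, using $\tilde m_3(0)\le\omega$ and $-\int_0^1td'\le\int_0^1d\le C\omega$. We get $\int z^2f\le C\omega$. Splitting $\int(1+z)f$ at $z=K\ge1$ now gives
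\[
\omega\le CK^2\sup f+C\omega/K\,.
\]
For $K$ large this yields $c\,\omega\le\sup f\le\sup(\bar F-F)(1,\cdot)\le\|n(1)-\cG(1)\|$.\qed

\subsection{The best time shift}

We prove Theorem \ref{th:sub}(ii). In \eqref{Z} take $x_0=m_1(0)/(1-M)$ and $t_0=E(0)/2M$. With this choice the polynomial part of $Z(0,\cdot)$ cancels:
\begin{equation}\label{Z0}
Z(0,z)=\int_{(z,\infty)}\big[(y-z)(y+x_0)-2t_0\big]\,n_0({\rm d}y)\,.
\end{equation}
This function is the primitive of the measure
\[
v_0=2t_0\,n_0-\Big(\int_{(z,\infty)}(y+x_0)\,n_0({\rm d}y)\Big)\D z\,,
\]
which has zero mass. If $m_p(0)<\infty$, then $|v_0|$ has a finite moment of order $p-2$. If moreover $p\ge3$, then $|Z(0,\cdot)|$ has a finite moment of order $p-3$.

Let $\sigma=s+x_0=m_1/(1-M)$. By Lemma \ref{comp} and \eqref{cons}, there is $t_1>0$ such that
\begin{equation}\label{sigma}
\gamma\sqrt{2t}\le\sigma(t)\le\gamma\sqrt{2(t+t_1)}\,.
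\end{equation}

\paragraph{Decay of $Z$} We use Breiman's estimate for square-root boundaries \cite{Br}, in the form
\begin{equation}\label{breiman}
\pi_t(y)\le C\min\Big(1,\frac{y+x_0}{\sqrt t}\Big)^{\mu}\,.
\end{equation}
Here is a proof. The principal eigenfunction is $\psi(u)=e^{u^2/4}D_\mu(u)$, where $D_\mu$ is the parabolic cylinder function. It is positive on $(\gamma,\infty)$, with $\psi'(\gamma)>0$ and $\psi(u)\sim u^\mu$ at infinity. Let $u_t=(y+x_0+B_t)/\sqrt{2t}$. The process $(2t)^{\mu/2}\psi(u_t)$, stopped when $u_t=\gamma$, is a non-negative local martingale starting from $(y+x_0)^\mu$. Given $u_t>\gamma$, the probability of not being stopped during $[t,2t]$ is at most $\min(1,u_t-\gamma)\le C\psi(u_t)$. By \eqref{sigma}, $\pi_{2t}(y)\le C(y+x_0)^\mu(2t)^{-\mu/2}$, which proves \eqref{breiman}.

For $2\le p\le3$, Lemma \ref{lin}(a) and \eqref{breiman} give $\|\partial_zZ(t)\|\le Ct^{-(p-2)/2}$. For $p=2$, dominated convergence improves this to $o(1)$. For $3\le p\le3+\mu$, they give $\|Z(t)\|\le Ct^{-(p-3)/2}$, and Lemma \ref{lin}(b) on $[t/2,t]$ leads to the same bound on $\partial_zZ$. As $a\le\bar a$, Lemma \ref{lin}(c) on $[t/2,t]$ gives in all cases
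\begin{equation}\label{Zzz}
\|\partial_{zz}Z(t)\|\le Ct^{-(p-1)/2}\,,\qquad\text{and }\|\partial_{zz}Z(t)\|=o(t^{-1/2})\ \text{ if }p=2\,.
\end{equation}

\paragraph{Identification of the profile} Let $\rho=\sqrt{2(t+t_0)}$, $u(y)=\rho\,n(t,\rho y)$ and $\beta=\sigma/\rho$. By \eqref{sigma}, $\beta\to\gamma$. By \eqref{Zz},
\[
u'+(y+\beta)u=g\,,\qquad g(y)=\partial_{zz}Z(t,\rho y)\,,\qquad\beta-u(0)=\int_0^\infty g\,.
\]
Solving this equation gives
\[
|u(y)-G_\beta(y)|\le|u(0)-\beta|\,e^{-y^2/2}+\int_0^ye^{-(y-y')^2/2}|g(y')|\D y'\,,
\]
so $\|u-G_\beta\|\le3\|g\|$. The mass $\int G_\beta=\int_0^\infty e^{-y-y^2/2\beta^2}\D y$ has positive derivative in $\beta$, and $\int u=\int G_\gamma$. Hence $|\beta-\gamma|\le C\|g\|$, and
\[
\|n(t)-\cG(t+t_0)\|=\|u-G_\gamma\|\le C\|g\|=C\rho^{-1}\|\partial_{zz}Z(t)\|\,.
\]
The upper bounds now follow from \eqref{Zzz}.

\paragraph{Optimality} By \eqref{X}, $N(t,z)\ge\frac12N_0(z+s(t))$. Take $N_0(z)\sim z^{-p'}$ with $p'>p$, and $z=\sqrt t\log t$. The distance is then at least $c(\sqrt t\log t)^{-p'}$. So the exponent $p/2$ is optimal.

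Let $n_0=M\delta_1$. Then \eqref{Z0} reads $Z(0,z)=-x_0z\one_{z<1}$, so $-Z>0$ for $t,z>0$. Let $e^\tau=\sqrt{2(t+t_1)}$ and $\xi=e^{-\tau}(x+x_0)$. By \eqref{sigma} and the maximum principle, $-Z\ge e^{-\tau-\xi^2/2}v(\tau,\xi)$ for $t\ge1$ and $\xi>\gamma$. Here $v$ solves $\partial_\tau v=\partial_{\xi\xi}v-\xi\partial_\xi v$, $v(\tau,\gamma)=0$, with a small, non-negative, non-zero, compactly supported datum. By the spectral theorem, $e^{\mu\tau}v$ converges in the Gaussian $L^2$ space to a positive multiple of $\psi$. Set $\zeta(y)=\rho^{-2}Z(t,\rho y)$ and $\theta=t^{-(3+\mu)/2}$. Recalling the bound on $\|Z\|$, we obtain for some fixed $K$
\[
c\,\theta\le\int_0^K|\zeta|\le\|\zeta\|\le C\theta\,.
\]
Let $F_u,U_u,Q_u$ be defined from $u$ by \eqref{prim}. Then $\zeta=2Q_u-(y+\beta)U_u+F_u$, and this expression vanishes when $(u,\beta)=(G_\gamma,\gamma)$. With $\Delta=\|u-G_\gamma\|$, it follows that
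\[
\zeta=(\gamma-\beta)U_u+O\big((1+y)^2\Delta\big)\,,\qquad(1-M)y\le U_u\le y\,.
\]
Integrating over $(0,K')$, $K'\ge1$, gives $|\gamma-\beta|\le C\theta/K'^2+CK'\Delta$. Integrating over $(0,K)$ gives $\theta\le C|\gamma-\beta|+C\Delta$. For $K'$ large we conclude that $\Delta\ge c\,\theta$.\qed

\section{Blow-up for super-critical mass}\label{sec:sup}

We prove Theorem \ref{th:sup}. Let $M>1$, and write $T=T^*$. Finiteness of $T$ is known \cite{LMM,BHJ}. It also follows from the Laplace transform, as suggested in \cite{CHMV}. Choose $\lambda>0$ such that $\hat n(t)=\int e^{-\lambda z}n\D z$ satisfies $\hat n(0)>1$. Then $\hat n'=(\lambda^2+\lambda a)(\hat n-1)+\lambda^2$, so
\[
M-1\ge(\hat n(0)-1)\,e^{\lambda^2t+\lambda s(t)}\,.
\]
Hence $T$ and $s(T)$ are finite.

In this section we put $x=z+s(t)-s(T)$, so that the front reaches $x=0$ at time $T$. We have $|\partial_tq|\le M$ and $|\partial_{xx}q|\le M$. So $q(t,\cdot)$ converges in $C^1_{\rm loc}$ to a function $q(T,\cdot)$, which vanishes for $x\le0$. Both $q$ and $\partial_xq$ are non-increasing in time. Therefore
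\begin{equation}\label{qb}
|q|\le M(T-t+x^2)\ \text{ on }\R\,,\qquad q\ge0\ \text{ and }\ \partial_xq\ge0\ \text{ for }x\le0\,.
\end{equation}
By interior regularity, $F$ converges locally smoothly on $\{x>0\}$ to a non-decreasing function $F^*$. By \eqref{X} no mass escapes to infinity, so $F^*(\infty)=M$. We set $n^*=(F^*)'$.

\subsection{Self-similar variables}

Following \cite{FK,HV}, we expand the rescaled solution in Hermite polynomials. Let
\[
\rho=\sqrt{2(T-t)}=e^{-\tau}\,,\quad y=\frac x\rho\,,\quad b(\tau)=\frac{s(T)-s(t)}\rho\,,\quad\phi(\tau,y)=\frac q{\rho^2}\,,\quad\psi=\phi-\frac12\,.
\]
With $\cA=\partial_{yy}-y\partial_y$, equation \eqref{q} becomes
\begin{equation}\label{psi}
\partial_\tau\psi=(\cA+2)\psi+\one_{y<-b}\,,\qquad\text{and we have}\quad b'=b-\rho a\le b\,.
\end{equation}
Let $\Gamma$ be the standard Gaussian measure, $g$ its density, and $\|\cdot\|_\Gamma$ the norm of $L^2(\Gamma)$. The operator $\cA+2$ has eigenvalues $2,1,0,-1,\dots$, and its kernel is spanned by $H=y^2-1$. By \eqref{qb}, $\|\psi\|_\Gamma$ is bounded. Write $\psi=-\frac\eps2H+\psi^\perp$ with $\psi^\perp\perp H$. Projecting \eqref{psi} on $H$ gives
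\begin{equation}\label{eps}
\eps(\tau)=-\int\partial_{yy}\phi\D\Gamma\,,\qquad\eps'=-b\,g(b)\,.
\end{equation}
We integrate the stable modes forward from any time $\tau_0$, and the two unstable modes backward from $+\infty$. This gives
\begin{equation}\label{perp}
\|\psi^\perp(\tau)\|_\Gamma\le Ce^{-(\tau-\tau_0)}+\int_{\tau_0}^\infty e^{-|\tau-\tau'|}\,e^{-b(\tau')^2/4}\D\tau'\,.
\end{equation}

\begin{lemma}\label{binf}
As $\tau\to\infty$, we have $b\to\infty$, $\eps\downarrow0$, and $\phi\to\frac12$ locally uniformly.
\end{lemma}

\begin{proof}
We first show that $F^*(0+)\ge1$. Otherwise $\partial_xq(T,x_1)=\int_0^{x_1}(1-F^*)>0$ for some $x_1>0$. Then $U\ge c>0$ on the line $x=x_1$, for all $t<T$. As $U$ is concave, $F\le CU$ on the parabolic boundary of $\{t>T/2,\ z>0,\ x<x_1\}$, hence also inside. Comparing slopes at $z=0$ gives $a\le C$, which contradicts Proposition \ref{wp}.

Next, $b$ is unbounded. Indeed, if $b\le K$, the Feynman-Kac formula gives
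\[
F^*(x)\le M\,\Pp\big(x+B_u\ge-K\sqrt{2u}\ \text{ for all }u\le T/2\big)\,.
\]
By the law of the iterated logarithm this tends to $0$ as $x\downarrow0$, contradicting $F^*(0+)\ge1$.

Since $\eps$ is bounded, $\int^\infty b\,g(b)\D\tau<\infty$. Since $b'\le b$, each upward crossing of an interval $[K,2K]$ takes a time at least $\log2$. There are thus finitely many such crossings, and $b\to\infty$.

By \eqref{perp}, $\psi^\perp\to0$. Hence $\phi\to\frac12-\frac12\eps(\infty)H$ in $L^2(\Gamma)$, and locally uniformly because $|\partial_{yy}\phi|\le M$. By \eqref{qb}, the limit is non-negative and non-decreasing on $\{y\le0\}$. This forces $\eps(\infty)=0$.
\end{proof}

\subsection{The neutral mode dominates}

The next lemma excludes the other patterns of the Stefan problem. It relies on the sign of $n$: the function $V=\partial_y\phi$, which vanishes for $y\le-b$, is concave on $[-b,\infty)$.

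\begin{lemma}\label{neutral}
For large $\tau$ we have
\begin{equation}\label{V}
0\le V\le C\eps(1+|y|)\quad\text{on }[-b,0]\,,\qquad b^2\ge c/\eps\,,
\end{equation}
and $e^{-b^2/4}+|\eps'|+\|\psi^\perp\|_\Gamma=O(\eps^5)$. Moreover $\psi^\perp$, $\partial_y\psi^\perp$ and $\partial_\tau\phi$ are $O(\eps^5)$ uniformly on $[-4,4]$.
\end{lemma}

\begin{proof}
The bounded function $k_1=\int V\D\Gamma=\int y\psi\D\Gamma$ satisfies $k_1'=k_1-g(b)$. Hence, for large $\tau$,
\[
0\le k_1=\int_\tau^\infty e^{\tau-\tau'}g(b)\D\tau'\le\int_\tau^\infty b\,g(b)\D\tau'=\eps\,.
\]
Write $V'=\partial_yV$ and $\eta=\int|V'|\D\Gamma$. By \eqref{eps}, $\eta=\eps+2\int(V')_+\D\Gamma$. The Gaussian tail is bounded by $Cg$, so $|V(0)-k_1|\le C\eta$. Since $V'$ is monotone on $[-1,1]$, we also have $|V'(0)|\le C\eta$. Concavity then gives
\[
V(y)\le C\eta(1+|y|)\,,\qquad V'(y)\le\frac{V(y)}{y+b}\qquad\text{for }y>-b\,.
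\]
Splitting the integral at $y=-b/2$, we obtain
\[
\int(V')_+\D\Gamma\le g(b/2)\max_{[-b,-b/2]}V+\frac{C\eta}b\int(1+|y|)\D\Gamma=o(\eta)\,.
\]
So $\eta\le2\eps$. With \eqref{qb}, this is the first part of \eqref{V}. The second part follows from $\frac12+o(1)=\phi(\tau,0)=\int_{-b}^0V\le C\eps b^2$.

Consequently $e^{-b^2/4}+|\eps'|\le\eps^5$ for large $\tau$. In particular $\eps'/\eps\to0$, so $\eps(\tau')^5\le\eps(\tau)^5e^{|\tau-\tau'|/2}$ for $\tau,\tau'\ge\tau_0$, with $\tau_0$ large. Now \eqref{perp} gives $\|\psi^\perp\|_\Gamma=O(\eps^5)$.

Finally fix a large $\tau_1$. The function $f=\psi+\frac12\eps(\tau_1)H$ solves $\partial_\tau f=(\cA+2)f$ on $[\tau_1-1,\tau_1]\times[-5,5]$, where its $L^2$ norm is $O(\eps(\tau_1)^5)$. Interior estimates give the last claim.
\end{proof}

\subsection{The blow-up rate}

\paragraph{A barrier up to the front} On $\{y>-b\}$ let
\begin{equation}\label{zeta}
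\zeta=\partial_\tau\phi=2\phi-yV-F\,.
\end{equation}
This is the function \eqref{Z} centred at the singularity, divided by $\rho^2$. It solves $\partial_\tau\zeta=(\cA+2)\zeta$. At $y=-b$ we have $\zeta=0$ and $\partial_y\zeta=b-\rho a$.

The function $V$ solves $\partial_\tau V=(\cA+1)V$. By concavity, $V-yV'\ge V(0)\ge0$. Hence, for $-b<y\le-4$,
\[
(\partial_\tau-\cA-2)(y^2V)=(y^2-2)V-4yV'\ge(y^2-6)V\ge\tfrac12y^2V\,.
\]
Since $\eps'/\eps\to0$, the function $\eps^4y^2V$ is a supersolution in this region for $\tau\ge\tau_0$, with $\tau_0$ large. By Lemma \ref{neutral}, at $y=-4$ it is equivalent to $64\eps^5$, while $\zeta=O(\eps^5)$. At $\tau=\tau_0$, $V$ is positive on $(-b,-4]$ and $V'(-b+)=1$. The maximum principle and \eqref{V} give
\begin{equation}\label{bar}
|\zeta|\le C\eps^4y^2V\le C'\eps^5|y|^3\quad\text{on }[-b,-4]\,,\qquad|b-\rho a|\le C\eps^4b^2\,.
\end{equation}

\paragraph{Location of the front} At fixed $\tau$ we have $(\cA+2)\psi=\zeta$ for $y>-b$, with $\psi=-\frac12$ and $\partial_y\psi=0$ at $y=-b$. Since $(\cA+2)H=0$, one integration gives
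\[
H^2e^{-y^2/2}\,\partial_y\Big(\frac\psi H\Big)=-b\,e^{-b^2/2}+\int_{-b}^y\zeta(u)H(u)e^{-u^2/2}\D u\,.
\]
By \eqref{bar}, $|\partial_y(\psi/H)|\le Cb\,e^{(y^2-b^2)/2}y^{-4}+C\eps^5$ on $[-b,-4]$. Let $b_1=\min(b,1/\eps)$ and integrate over $[-b_1,-4]$. We use $be^{-b^2/2}\le b_1e^{-b_1^2/2}$, and Lemma \ref{neutral} at $y=-4$. The result is
\[
\frac{\psi(\tau,-b_1)}{b_1^2-1}=-\frac\eps2+O(b_1^{-4}+\eps^4)=-\frac\eps2+O(\eps^2)\,.
\]
By \eqref{qb}, $\psi(\tau,-b_1)\ge-\frac12$. So $b_1=1/\eps$ is impossible for large $\tau$. Hence $b_1=b$ and $\psi(\tau,-b_1)=-\frac12$, which gives
\[
b^2=\eps^{-1}+O(1)\,.
\]
By \eqref{eps}, $k=1/\eps$ satisfies $k'\asymp k^{5/2}e^{-k/2}$. Thus $k^{-5/2}e^{k/2}\asymp\tau$, that is
\begin{equation}\label{law}
\eps^{-1}=2\log\tau+5\log\log\tau+O(1)\,.
\end{equation}
By \eqref{bar}, $(T-t)a^2=\frac12(\rho a)^2=\frac12b^2+o(1)$. Since $\log\tau=\Lambda(t)+O(1)$, the blow-up rate follows.

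\subsection{The blow-up profile}

\paragraph{The concentrated part} Let $f_t(\xi)=F(t,\xi/a(t))$, with $F$ written in the variable $z$. Bounded values of $\xi$ correspond to $y=-b+O(1/b)$. There $\phi=O(b^{-2})$, $\zeta\to0$ by \eqref{bar}, and $V=(\rho a)^{-1}\int_0^\xi(1-f_t)$. So \eqref{zeta} reads
\[
f_t(\xi)=\int_0^\xi(1-f_t)+o(1)\,.
\]
Therefore $f_t\to1-e^{-\xi}$ locally uniformly. The function $F(t+\theta/a(t)^2,\xi/a(t))$, $-1\le\theta\le0$, is a bounded Dirichlet solution. By the blow-up rate, its drift tends to $1$. The local $W^{2,1}_p$ estimate then gives convergence in $C^1_{\rm loc}$. Thus, for every $K$,
\begin{equation}\label{inner}
\int_0^{K/a(t)}|n(t)-h_{a(t)}|\D z\longrightarrow0\,.
\end{equation}

\paragraph{The remainder} Duhamel's formula for $q-(T-t)$ between the times $t$ and $T$ reads
\[
\frac{q(T,\rho y)}{\rho^2}=\int\psi(\tau,y+u)\D\Gamma(u)+\frac1{\rho^2}\int_t^T\Pp\big(\rho y+B_{T-r}<s(r)-s(T)\big)\D r\,.
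\]
Let $0\le y\le2$. The last term is at most $\sup_{\tau'\ge\tau}e^{-b(\tau')^2/2}=O(\eps^5)$. In the first term, $H$ integrates to $y^2$, and $\psi^\perp$ contributes at most $e^{y^2/2}\|\psi^\perp\|_\Gamma$. Hence
\[
\rho^{-2}q(T,\rho y)=-\tfrac12\eps y^2+O(\eps^5)\,.
\]
The second derivative of the left-hand side is $1-F^*(\rho y)$, which is monotone. Its value at $y=1$ lies between the second difference quotients on $\{0,\frac12,1\}$ and on $\{1,\frac32,2\}$. Therefore
\[
F^*(e^{-\tau})=1+\eps(\tau)+O(\eps^5)\,.
\]
So $F^*(0+)=1$ and $n^*$ has mass $M-1$. By \eqref{law}, $\int_0^zn^*\sim1/(2\log|\log z|)$.

Finally, $n(t)\to n^*$ uniformly on $[1/K,K]$. By \eqref{inner}, the intervals $[0,K/a]$ and $[1/K,K]$ together carry a limiting mass which tends to $M$ as $K\to\infty$. Both $n(t)$ and $h_{a(t)}+n^*$ are non-negative with mass $M$. It follows that $\|n(t)-h_{a(t)}-n^*\|\to0$.\qed

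\section{Conclusion}

All three regimes were analysed through the solutions of the linear problem which the symmetries of \eqref{bks} provide. For $M\le1$, the speed of relaxation is set by the markers which start far from the membrane, until a spectral threshold is reached. For $M>1$, the way in which markers concentrate does not depend on their initial distribution. Exactly one unit of mass collapses, and the excess $M-1$ is still in the cytoplasm at the blow-up time. The method relies on integration in $z$, and we do not know whether it has a counterpart in the higher-dimensional models, where symmetry breaking along the membrane can take place.

\end{document}
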